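\documentclass[12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\inc}[3]{{}^{#1}{#2}^{#3}}
\newcommand{\bt}{\bar t}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}
\newcommand{\bp}{\bar p}
\newcommand{\barf}{\bar f}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Subharmonic Characterization of Solutions of Quadratic BSDEs}
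\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and \v Zitkovi\'c proved that an It\^o process solves a quadratic BSDE
if and only if all $f$-subharmonic functions turn it into a local submartingale.
We give a short proof, in which each test function is a multiple of time plus the
squared norm of an affine map. The driver only has to be continuous and of
quadratic growth. We then use the same test functions to remove the It\^o
hypothesis in every dimension, and conclude that solutions are closed under ucp
convergence with no structural condition on the driver.
\end{abstract}

\section{Introduction}

The theory of backward stochastic differential equations (BSDEs) goes back to
Bismut \cite{Bis73} and to Pardoux and Peng \cite{ParPen90}. Our subject is the system
\begin{equation}\label{bsde}
  dY_t=-f(t,Y_t,Z_t)\,dt+Z_t\,dB_t,
\end{equation}
where $Y$ is $\R^n$-valued, $Z$ is $\R^{n\times d}$-valued, and $f$ may grow
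quadratically in $z$. Scalar equations of this kind with bounded terminal data
were solved by Kobylanski \cite{Kob00}. Existence theorems for systems, such as
those of Tevzadze \cite{Tev08} and of Xing and \v Zitkovi\'c \cite{XinZit18},
require smallness or additional structure.

Martingales on a manifold with a connection solve a particular quadratic system,
a fact exploited by Darling \cite{Dar95}. They are also exactly the processes that
locally defined convex functions turn into local submartingales; see \cite{Dar82},
\cite{EmeZhe84} and \cite[Chapter IV]{Eme89}. Blache \cite[Proposition 2.4.1]{Bla05}
extended this description to equations on manifolds with an extra drift that does
not depend on $Z$. Jackson and \v Zitkovi\'c \cite[Theorem 2.5]{JacZit20} obtained
its counterpart for general quadratic drivers, with convex functions replaced by
what they call $f$-subharmonic functions of $(t,B,Y)$.

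\subsection{Our results}
We give a simpler proof of the theorem of Jackson and \v Zitkovi\'c, which appears
below as Theorem \ref{main}. The only earlier proof known to us is the one in
\cite{JacZit20}. It assembles test functions from exponentials and establishes
their subharmonicity by a perturbation argument spread over two lemmas. It then
treats one coordinate and one sign of the drift at a time, using nested cubes, a
chain of stopping times and estimates on the remaining coordinates.

Our test functions have the form
\[
  \phi=\eps t+\frac{|w|^2}{4K},\qquad w\text{ an affine map into }\R^n.
\]
Their subharmonicity on $\{|w|<1\}$ is the Cauchy--Schwarz inequality combined
with a bound $|f-\barf|\le\eps+K|z-\bz|^2$, where $\barf$ and $\bz$ are constants.
Since $\nabla_y\phi=w$ can point in any direction, all coordinates and signs are
handled together. We also regard the drift of $Y$ as one more state variable. A
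strict inequality at a single point then suffices, and no error terms have to be
estimated. The local Lipschitz condition of \cite{JacZit20} is not needed.

The same functions settle a point left open in \cite{JacZit20}. There, the
hypothesis that $Y$ is an It\^o process is removed only when $n=1$ or $f$ has
special structure, such as a local form of the condition (AB) of \cite{XinZit18}.
We show that it can always be removed (Proposition \ref{prop:ito}). Hence the
closure theorem \cite[Theorem 3.1]{JacZit20} holds without (AB) (Theorem \ref{closure}).

Several ingredients are borrowed. The definitions come from \cite{JacZit20}, as
does the plan of localizing at a point and dominating the driver there by a
quadratic. Bounding a continuous function by $\eps+K|z-\bz|^2$ is the classical
device behind Korovkin's theorem \cite{Kor60}. That the It\^o correction of a
square absorbs a quadratic driver when oscillations are small is familiar from
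\cite{Tev08,XinZit18}. Writing coordinates locally as differences of convex
functions, which we imitate in Section 3, is standard on manifolds
\cite[Chapter IV]{Eme89}. No result of these works is used in our proofs.

\subsection{Organization of the paper}
Section 2 contains the definitions, the main theorem and its complete proof.
Section 3 contains the two applications and is not needed for that proof.

\subsection{Notation and conventions}
We fix $T<\infty$ and a $d$-dimensional Brownian motion $B$ with its augmented
filtration. Stopping times take values in $[0,T]$. The abbreviation ``a.e.''
refers to $dt\otimes\pr$, and ``ucp'' to uniform convergence on $[0,T]$ in
probability. Vectors and matrices carry the Euclidean (Frobenius) inner product
and norm, and $z^i$ is the $i$-th row of $z=(z^i_j)\in\R^{n\times d}$. The space
$E=[0,T]\times\R^d\times\R^n$ has the relative topology. Given a continuous
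adapted $\R^n$-valued process $Y$, we always write
\[
  X_t=(t,B_t,Y_t).
\]
We call $Y$ an \textbf{It\^o process} if
\begin{equation}\label{itoproc}
  dY_t=-g_t\,dt+Z_t\,dB_t
\end{equation}
for progressive $g$ and $Z$ with $\int_0^T(|g_t|+|Z_t|^2)\,dt<\infty$ a.s.
For stopping times $\sigma\le\tau$ we set
$\inc{\sigma}{\Phi}{\tau}_t=\Phi_{t\wedge\tau}-\Phi_{t\wedge\sigma}$. This process
is zero on $\{\sigma=\tau\}$, and otherwise involves $\Phi$ only on $[\sigma,\tau]$.

Besides It\^o's formula and, in Section 3, the representation of Brownian local
martingales as stochastic integrals, we use two textbook facts.
\begin{itemize}
\item[(F1)] A continuous adapted process starting at $0$ is a local submartingale
if and only if it is a semimartingale with nondecreasing finite-variation part.
\item[(F2)] If continuous local submartingales $S^k$ starting at $0$ converge
uniformly, a.s., then the limit is a local submartingale. (Stop when the continuous
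process $\sup_k|S^k|$ reaches a given level, and use bounded convergence.)
\end{itemize}

\section{The characterization of solutions}

\subsection{Basic assumptions}
A process $Y$ is a \textbf{solution} of \eqref{bsde} if it is an It\^o process
whose coefficients in \eqref{itoproc} satisfy $g=f(\cdot,Y,Z)$ a.e. This is the
notion of \cite[equation (2.1)]{JacZit20}: no terminal value is prescribed and no
moments are required.

\begin{assumption}\label{ass}
The driver $f:[0,T]\times\R^n\times\R^{n\times d}\to\R^n$ is continuous, and for
each $R>0$ there is a constant $C_R>0$ such that
\[
  |f(t,y,z)|\le C_R(1+|z|^2)\quad\text{whenever }|y|\le R.
\]
\end{assumption}

In \cite{JacZit20}, $f$ is assumed to be continuous and to satisfy
\[
  |f(t,y,z')-f(t,y,z)|\le\kappa(|y|)(1+|z|+|z'|)\,|z'-z|
\]
for a continuous increasing $\kappa$. Taking $z'=0$ shows that such a driver
satisfies Assumption \ref{ass}.

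\subsection{$f$-subharmonic functions}
For a $C^{1,2,2}$-function $\phi(t,x,y)$, a matrix $z\in\R^{n\times d}$ and a
vector $p\in\R^n$, let
\[
  \sA\phi(t,x,y;z,p)=\phi_t+\tfrac12\Delta_x\phi+\sum_{i,j}\phi_{x_jy^i}z^i_j
  +\tfrac12\sum_{i,i'}\phi_{y^iy^{i'}}\ab{z^i,z^{i'}}-\ab{\nabla_y\phi,p},
\]
with all derivatives taken at $(t,x,y)$. If $Y$ satisfies \eqref{itoproc}, then by
It\^o's formula, as long as $X$ is in the domain of $\phi$,
\begin{equation}\label{ito}
  d\phi(X_t)=\sA\phi(X_t;Z_t,g_t)\,dt+d(\text{local martingale}).
\end{equation}

\begin{defn}[\cite{JacZit20}]
A real $C^{1,2,2}$-function $\phi$ on an open set $\dom\phi\subseteq E$ is
\textbf{$f$-subharmonic} if
\[
  \sL^f\phi(t,x,y;z):=\sA\phi\big(t,x,y;z,f(t,y,z)\big)\ge0
\]
for all $(t,x,y)\in\dom\phi$ and all $z\in\R^{n\times d}$.
\end{defn}

\subsection{The main result}
We say that $X$ \textbf{stays in $U$ on $[\sigma,\tau]$} if, a.s.\ on
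$\{\sigma<\tau\}$, we have $X_t\in U$ for all $t\in[\sigma,\tau]$.

\begin{defn}[\cite{JacZit20}]\label{def:fmart}
A continuous adapted process $Y$ is a \textbf{local $f$-martingale} if
$\inc{\sigma}{\phi(X)}{\tau}$ is a local submartingale whenever $\phi$ is
$f$-subharmonic and $\sigma\le\tau$ are stopping times such that $X$ stays in
$\dom\phi$ on $[\sigma,\tau]$.
\end{defn}

\begin{thm}[Main]\label{main}
Let $f$ satisfy Assumption \ref{ass}, and let $Y$ be an It\^o process. Then $Y$
solves \eqref{bsde} if and only if it is a local $f$-martingale.
\end{thm}

\begin{rmk}\
\begin{enumerate}
\item In \cite{JacZit20}, $X$ is only asked to lie in $\dom\phi$ on
$[\sigma,\tau)$. For $\inc{\sigma}{\phi(X)}{\tau}$ to make sense, $\phi(X)$ must then
have a finite left limit at $\tau$, which serves as its value there. This gives the
same local $f$-martingales. Indeed, it tests more pairs $(\sigma,\tau)$ than
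Definition \ref{def:fmart} does. Conversely, for such a pair let
\[
  \tau_k=\tau\wedge\inf\{t\ge\sigma:\dist(X_t,E\setminus\dom\phi)\le1/k\}.
\]
Then $X$ stays in $\dom\phi$ on $[\sigma,\tau_k]$ and $\tau_k\uparrow\tau$, so (F2)
applies to the processes $\inc{\sigma}{\phi(X)}{\tau_k}$. Thus Theorem \ref{main}
contains \cite[Theorem 2.5]{JacZit20}.

\item The exponent $2$ in Assumption \ref{ass} cannot be raised. Let $n=d=1$ and
$f=|z|^\alpha$ with $\alpha>2$. Sending $|z|\to\infty$ shows that $\phi_y\le0$ for
every $f$-subharmonic $\phi$. For $Y_t=-t$, the drift of $\phi(X)$ is therefore
$\sL^f\phi(X;0)-\phi_y(X)\ge0$. So $Y$ is a local $f$-martingale, but it is not a
solution.
\end{enumerate}
\end{rmk}

\subsection{Proof of Theorem \ref{main}}
We begin with the test functions. The map $w$ below measures, up to scale, the
deviation of $Y$ from a solution of the frozen equation $dY=-\barf\,dt+\bz\,dB$.

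\begin{lem}\label{square}
Let $N\subseteq[0,T]\times\R^n$ be open, and let $\eps,K>0$, $\barf\in\R^n$ and
$\bz\in\R^{n\times d}$ satisfy
\begin{equation}\label{major}
  |f(t,y,z)-\barf|\le\eps+K|z-\bz|^2\quad\text{for all }(t,y)\in N,\ z\in\R^{n\times d}.
\end{equation}
Given $a\in\R^n$, set
\[
  w=a+2K(y+t\barf-\bz x),\qquad \phi=\eps t+\frac{|w|^2}{4K}.
\]
Then
\begin{equation}\label{drift}
  \sA\phi(t,x,y;z,p)=\eps+K|z-\bz|^2-\ab{w,p-\barf},
\end{equation}
and $\phi$ is $f$-subharmonic on $U=\{(t,x,y):(t,y)\in N,\ |w|<1\}$.
\end{lem}

\begin{proof}
We have $\phi_t=\eps+\ab{w,\barf}$, $\nabla_y\phi=w$, $D^2_y\phi=2KI$,
$\phi_{x_jy^i}=-2K\bz^i_j$ and $\Delta_x\phi=2K|\bz|^2$, which gives \eqref{drift}.
On $U$, it follows that
$\sL^f\phi\ge\eps+K|z-\bz|^2-|f(t,y,z)-\barf|\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A solution is a local $f$-martingale by \eqref{ito} and (F1).

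Conversely, let $Y$ be a local $f$-martingale of the form \eqref{itoproc}. Call a
Borel set $O$ of points $(t,x,y;z,p)$ \emph{negligible} if $(X;Z,g)\notin O$ a.e.
We must show that $G=\{p\ne f(t,y,z)\}$ is negligible. Every open cover of $G$ has a
countable subcover, so it is enough to find a negligible open neighborhood of each
point $(\bt,\bx,\by;\bz,\bp)\in G$.

Fix such a point and let $\barf=f(\bt,\by,\bz)$. Since $\bp\ne\barf$, we can choose
$v\in\R^n$ and $\eps$ with
\[
  |v|<1\quad\text{and}\quad 0<\eps<\ab{v,\bp-\barf}.
\]
By continuity, there are $r>0$ and a bounded open neighborhood $N$ of $(\bt,\by)$
such that $|f-\barf|\le\eps$ when $(t,y)\in N$ and $|z-\bz|\le r$. By quadratic growth,
$|f-\barf|/|z-\bz|^2$ is bounded by some $K>0$ when $(t,y)\in N$ and $|z-\bz|>r$. So
\eqref{major} holds. Take $\phi$ and $U$ from Lemma \ref{square}, with $a$ chosen so
that $w(\bt,\bx,\by)=v$. Then $(\bt,\bx,\by)\in U$ and, by \eqref{drift},
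\[
  \sA\phi(\bt,\bx,\by;\bz,\bp)=\eps-\ab{v,\bp-\barf}<0.
\]
Let $V$ be an open neighborhood of $(\bt,\bx,\by)$ whose closure lies in $U$. Then
\[
  O=\{(t,x,y;z,p):(t,x,y)\in V,\ \sA\phi(t,x,y;z,p)<0\}
\]
is an open neighborhood of our point.

To see that $O$ is negligible, let $\tau_q=T\wedge\inf\{t\ge q:X_t\notin V\}$ for
rational $q\in[0,T)$. As $X$ stays in $U$ on $[q,\tau_q]$, the process
$\inc{q}{\phi(X)}{\tau_q}$ is a local submartingale. By \eqref{ito} and (F1),
$\sA\phi(X;Z,g)\ge0$ a.e.\ on $(q,\tau_q]$. By continuity of paths, these countably
many intervals cover $\{t>0:X_t\in V\}$. Hence $(X;Z,g)\notin O$ a.e.
\end{proof}

\section{Applications}
Assumption \ref{ass} is in force throughout this section.

\subsection{Removing the It\^o hypothesis}
As in \cite[Lemma 2.11]{JacZit20}, we bound the finite-variation part of $Y$ from
both sides. Lemma \ref{square} supplies enough test functions to do so for every driver.

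\begin{prop}\label{prop:ito}
Every local $f$-martingale $Y$ is an It\^o process.
\end{prop}

\begin{proof}
The value $Y_0$ is a.s.\ constant. Fix $R>|Y_0|$ and set $K=C_{R+1}$ and
$\delta=1/(8nK)$. Then \eqref{major} holds with $\barf=0$, $\bz=0$, $\eps=K$ and
$N=[0,T]\times\{|y|<R+1\}$.

\emph{Step 1: small oscillations.} Let $b\in\R^n$, and let $\sigma\le\tau$ be
stopping times such that $X$ stays in $\{|y|\le R,\ |y-b|\le\delta\}$ on
$[\sigma,\tau]$. We claim that $\inc{\sigma}{Y}{\tau}$ is an It\^o process. With
$e_1,\dots,e_n$ the standard basis of $\R^n$, put
\[
  w_i^\pm=2K(y-b)\pm\tfrac12e_i,\qquad \phi_i^\pm=Kt+\frac{|w_i^\pm|^2}{4K}.
\]
If $|y-b|\le\delta$, then $|2K(y-b)|\le\frac1{4n}$ and $|w_i^\pm|<1$. By Lemma
\ref{square}, each $\inc{\sigma}{\phi_i^\pm(X)}{\tau}$ is therefore a local
submartingale. Since $\phi_i^+-\phi_i^-=y^i-b^i$, the process
$\inc{\sigma}{Y}{\tau}$ is a continuous semimartingale. By martingale representation
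it equals $-A+\int Z\,dB$, where $A$ is continuous, adapted, of finite variation, and
constant before $\sigma$ and after $\tau$.

It\^o's formula and (F1) now give, a.s., the following inequalities between measures
on $[\sigma,\tau]$:
\[
  K(1+|Z|^2)\,dt-\ab{2K(Y-b),dA}\mp\tfrac12\,dA^i\ge0 .
\]
Let $\nu=\sum_i|dA^i|$, a finite measure. Using both signs, we obtain
\[
  \tfrac12|dA^i|\le K(1+|Z|^2)\,dt+\tfrac1{4n}\,\nu .
\]
Summing over $i$ and rearranging yields $\nu\le4nK(1+|Z|^2)\,dt$. Thus $A$ is
absolutely continuous. Its left derivative, set to $0$ where it does not exist, is
a progressive density, and the claim follows.

\emph{Step 2: patching.} Let $\rho=T\wedge\inf\{t:|Y_t|\ge R\}$, $\sigma_0=0$ and
\[
  \sigma_{k+1}=\rho\wedge\inf\{t\ge\sigma_k:|Y_t-Y_{\sigma_k}|\ge\delta/2\}.
\]
By uniform continuity of paths, $\sigma_k=\rho$ for all large $k$, a.s. Partition
$\{|y|\le R\}$ into finitely many nonempty Borel sets $D_m$ of diameter at most
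$\delta/2$, and pick $b_m\in D_m$. Let $\tau_{k,m}$ be the stopping time equal to
$\sigma_{k+1}$ on $\{Y_{\sigma_k}\in D_m\}$ and to $\sigma_k$ elsewhere. Step 1 applies
to $b_m$ and $[\sigma_k,\tau_{k,m}]$. Moreover,
\[
  Y_{\cdot\wedge\rho}=Y_0+\sum_{k,m}\inc{\sigma_k}{Y}{\tau_{k,m}},
\]
and a.s.\ only finitely many of these intervals are nondegenerate. So
$Y_{\cdot\wedge\rho}$ is an It\^o process. On almost every path $\rho=T$ for all large
$R$, and hence $Y$ is an It\^o process too.
\end{proof}

Together with Theorem \ref{main}, this gives the following.

\begin{cor}\label{cor}
In every dimension, a continuous adapted process solves \eqref{bsde} if and only if
it is a local $f$-martingale.
\end{cor}

\subsection{Stability of solutions}
With Corollary \ref{cor} available, the argument of \cite[Theorem 3.1]{JacZit20},
itself modeled on the manifold case \cite[Chapter IV]{Eme89}, no longer needs the
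condition (AB).

\begin{thm}\label{closure}
If solutions $Y^k$ of \eqref{bsde} converge in ucp to $Y$, then $Y$ is a solution.
\end{thm}

\begin{proof}
Passing to a subsequence, we may assume that $Y^k\to Y$ uniformly, a.s. In
particular, $Y$ is continuous and adapted. Let $\phi$ be $f$-subharmonic, and suppose
that $X$ stays in $\dom\phi$ on $[\sigma,\tau]$. Put $X^k_t=(t,B_t,Y^k_t)$ and
\[
  \tau_k=\tau\wedge\inf\{t\ge\sigma:\dist(X^k_t,E\setminus\dom\phi)\le1/k\}.
\]
Then $X^k$ stays in $\dom\phi$ on $[\sigma,\tau_k]$, so
$\inc{\sigma}{\phi(X^k)}{\tau_k}$ is a local submartingale. On $\{\sigma<\tau\}$, the
path of $X$ over $[\sigma,\tau]$ is a compact subset of $\dom\phi$. Consequently,
a.s., $\tau_k=\tau$ for all large $k$ and
$\inc{\sigma}{\phi(X^k)}{\tau_k}\to\inc{\sigma}{\phi(X)}{\tau}$ uniformly. By (F2), $Y$
is a local $f$-martingale, and Corollary \ref{cor} shows that it is a solution.
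\end{proof}

\end{document}
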